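\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hin}{H_{\rm in}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\wt}{\widetilde}

\title[Optimal Mahaux-Weidenm\"uller formula]
{An optimal finite rank version of the Mahaux-Weidenm\"uller formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In this paper we determine how accurately the scattering matrix of a manifold with cylindrical ends can be computed from the finitely many levels and channels entering the Mahaux-Weidenm\"uller formula \cite{MW}. Christiansen and Zworski \cite{CZ} obtained the error $\OO(N^{-1/2})$ when the levels up to energy $N$ are kept. We show that explicit weights and a diagonal correction make the error exponentially small in $\sqrt N$, and that no other use of the same data does better in the worst case.

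Let $X=X_0\cup(0,\infty)\times Y$, $Y=\partial X_0$, be a manifold with cylindrical ends, of dimension $d$. As in \cite{CZ}, the metric is a product on a collar $[-L,0]\times Y\subset X_0$, $L>0$. Let $\Hin\geq0$ be the Neumann Laplacian on $X_0$. Choose real orthonormal eigenbases, $\Hin\Psi_n=\tau_n^2\Psi_n$ and $-\Delta_Y\varphi_\lambda=\sigma_\lambda^2\varphi_\lambda$, and put $\psi_n=\Psi_n|_Y$, $k_\lambda=(k^2-\sigma_\lambda^2)^{1/2}$. For $N\geq3$ define
\begin{equation}\label{eq:F}
F(s)=\cosh(2L\sqrt{\nu-s})+\sqrt\nu\,\frac{\sinh(2L\sqrt{\nu-s})}{\sqrt{\nu-s}},\qquad \nu=N-\log N,
\end{equation}
\[
w_n=\frac{F(\tau_n^2)}{F(k^2)},\qquad
b_\lambda=\frac2\pi\int_0^\infty\frac{1-F(\xi^2+\sigma_\lambda^2)/F(k^2)}{\xi^2+\sigma_\lambda^2-k^2}\,d\xi .
\]
The weighted formula is
\begin{equation}\label{eq:MW}
\begin{gathered}
\wt S_{f,N,\Lambda}(k)=I-2D+2iDW^t\big(k^2-\Hin+iWDW^t\big)^{-1}WD,\\
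W\varphi_\lambda=\sqrt{k_\lambda}\sum_{\tau_n^2\leq N}\sqrt{w_n}\,\langle\psi_n,\varphi_\lambda\rangle\Psi_n,\qquad
D\varphi_\lambda=\frac{\varphi_\lambda}{1-ik_\lambda b_\lambda},
\end{gathered}
\end{equation}
acting on the channels $\sigma_\lambda^2\leq\Lambda$. Its compression $\wt S_{N,\Lambda}(k)$ to the open channels, $\sigma_\lambda\leq k$, is unitary. The choice $w_n=1$, $b_\lambda=0$ gives the approximation of \cite{CZ}, which we call $S_{N,\Lambda}(k)$.

Let $S(k)$ be the scattering matrix. Two related quantities are defined in \S\ref{scat}. The operator $\Gamma(k)$ sends incoming amplitudes to the normal derivative on $Y$ of the scattering solution. The number $m(k)$ is the norm of the full scattering matrix, closed channels included, referred to $x=-L$. It is locally bounded outside a discrete set of $k$, at which $k^2$ is an embedded eigenvalue or a threshold $\sigma_\lambda^2$.

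\begin{theorem}\label{t:main}
Suppose that $0<k\leq k_0$ and $m(k)\leq m_0$. There is a constant $C$, depending only on $L,k_0,m_0$, such that for $N,\Lambda\geq C$,
\begin{equation}\label{eq:main}
\|\wt S_{N,\Lambda}(k)-S(k)\|\leq
\Big(\frac12\|\Gamma(k)\|^2+\frac C{\sqrt{\log N}}\Big)\frac{e^{-2L\sqrt N}}{\sqrt N}+Ce^{-2L\sqrt\Lambda}.
\end{equation}
\end{theorem}

Theorem \ref{t:other} gives the same rate for complex $k$ and, after removal of spurious poles, near every real $k$.

Apart from $L$, the formula sees $X$ only through its \emph{$(N,\Lambda)$-data}: the numbers $\sigma_\lambda\leq\sqrt\Lambda$ and the matrix valued measure
\[
\sum_{\tau_n^2\leq N}\big(\langle\psi_n,\varphi_\lambda\rangle\langle\psi_n,\varphi_{\lambda'}\rangle\big)_{\sigma_\lambda^2,\sigma_{\lambda'}^2\leq\Lambda}\;\delta_{\tau_n}.
\]

\begin{theorem}\label{t:lower}
Let $L,k>0$ and $N,\Lambda>k^2$. In each of the following statements $X^\pm$ are smooth surfaces without boundary, with one cylindrical end, a collar of length $L$, and the same $(N,\Lambda)$-data.

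{\rm(a)} There are $X^\pm$ with $m(k)=1$, $\|\Gamma(k)\|^2\leq4k$, and
\[
\|S^+(k)-S^-(k)\|\geq\frac{8\vartheta}{1+5\vartheta^2},\qquad
\vartheta=\frac{k\,e^{-2L\sqrt{N-k^2}}}{\sqrt N+\sqrt{N-k^2}}.
\]

{\rm(b)} There are $c,C>0$, depending only on $L$ and $k$, such that for $\Lambda\geq C$ there are $X^\pm$ with $m(k)\leq C$ and $\|S^+(k)-S^-(k)\|\geq ce^{-2L\sqrt\Lambda}$.
\end{theorem}

Any function of the data errs on one of $X^\pm$ by at least half of the difference. So for fixed $k$ and large fixed $m_0$, the best possible worst case error over manifolds with $m(k)\leq m_0$ is comparable to
\[
N^{-1/2}e^{-2L\sqrt N}+e^{-2L\sqrt\Lambda}
\]
for all large $N$ and $\Lambda$. The bound in (a) is $(4k+o(1))N^{-1/2}e^{-2L\sqrt N}$, so even the constant $\frac12$ in \eqref{eq:main} cannot be lowered by any method. The surfaces, including their cross sections, depend on $N$ and $\Lambda$. We do not claim optimality for each individual manifold.

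After averaging in energy no hypothesis on $m$ is needed, and the energy may be large.

\begin{theorem}\label{t:mean}
There is a constant $C$, depending only on $L$ and $Y$, such that for $1\leq k^2\leq\min(\nu,\Lambda)$,
\begin{multline*}
\frac1{k^2}\int_0^{k^2}\|\wt S_{N,\Lambda}(\sqrt E)-S(\sqrt E)\|\,dE\\
\leq Ck^{d+5}\,\frac{e^{-2L\sqrt{\nu-k^2}}}{\sqrt N}+Ck\sum_{\sigma_\lambda^2>\Lambda}e^{-2L\sqrt{\sigma_\lambda^2-k^2}}.
\end{multline*}
\end{theorem}

Thus for any $p$ the cutoffs $N=\Lambda=k^2+C_p\log^2k$ give a mean error $\OO(k^{-p})$ as $k\to\infty$, whatever the size, topology or trapping of $X_0$.

For the unweighted formula, the rate $N^{-1/2}$ was shown in \cite[\S6]{CZ} to be attained in a one dimensional example. It is attained on every manifold:

\begin{theorem}\label{t:sharp}
Under the assumptions of Theorem \ref{t:main}, and with the same uniformity,
\[
S_{N,\Lambda}(k)=S(k)\Big(I-\frac i{\pi\sqrt N}\Gamma(k)^*\Gamma(k)\Big)+\OO\big(N^{-1}+e^{-2L\sqrt\Lambda}\big).
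\]
Moreover, $\Gamma(k)\neq0$ if $k$ is not one of the $\tau_n$.
\end{theorem}

In \cite[Theorem 1]{CZ} the error is stated as $\OO(N^{-1/2}+e^{-\Lambda/C})$, uniformly on all compact sets of real $k$. Two amendments are needed before comparing it with the results above. First, the argument there (Lemma 4.2) gives $e^{-\sqrt\Lambda/C}$, and $e^{-\Lambda/C}$ is false in general. Second, uniformity can fail at a threshold. Both facts are proved in \S\ref{ex:fixed}.

Our analysis goes through the $R$-matrix of Wigner and Eisenbud \cite{WE}, whose slow convergence is an old problem. Buttle \cite{Bu} replaced its tail by that of a solvable model, and $b_\lambda$ is a correction of that kind. Levitin and Marletta \cite{LM} accelerate the series by subtracting its value at a reference energy; see also \cite{LS} and \cite[\S4.2]{Ro}. Each subtraction gains a power of $N$ and requires solving further boundary value problems. I do not know of an earlier exponential bound from the truncated data alone, or of a lower bound valid for all methods.

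Several ingredients are classical. Finite propagation speed is used as in \cite{CGT} and in Fourier Tauberian theorems \cite{Sa}. In one dimension the exponent $2L$ is familiar from the local Borg-Marchenko theorem \cite{Si}, and recovery of a potential from a truncated spectral function was studied in \cite{MM}. The first term of \eqref{eq:F} is the Chebyshev type window of van der Maas \cite{vdM}. The second term is there to produce the sharp constant.

\medskip
\noindent{\sc Remark.} As in \cite{CZ}, $(\cdot,\cdot)$ is Hermitian, while $\langle\cdot,\cdot\rangle$ is bilinear and defines transposes. We write $\psi\otimes\psi=\langle\cdot,\psi\rangle\psi$ and
\[
M=\sqrt N,\quad J=1+\sqrt{-\Delta_Y},\quad \Pi_a={\bf 1}_{[0,a]}(-\Delta_Y),\quad\Pi=\Pi_\Lambda,\quad Q=I-\Pi.
\]

\section{Scattering matrix}\label{scat}

We assume that $X_0$ is smooth and compact and that the metric equals $dx^2+g_Y$ on $[-L,\infty)\times Y$. For $\Im k>0$ we take $\Im k_\lambda>0$, and real $k$ are limits from this region. The $k_\lambda$ continue holomorphically to a Riemann surface $\mathcal Z$ branched at the thresholds; see \cite[\S2]{CZ}. On compact subsets of $\mathcal Z$ the differences $k_\lambda-i\sigma_\lambda$ are bounded uniformly in $\lambda$. Put $K\varphi_\lambda=k_\lambda\varphi_\lambda$ and $P\varphi_\lambda=\sqrt{k_\lambda}\varphi_\lambda$, with the same roots as in \eqref{eq:MW}. Their signs affect none of the estimates.

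Let $X_{-L}=X\setminus\{x>-L\}$, and let $\gamma$ and $\gamma_L$ be the restrictions to $x=0$ and $x=-L$. Define $\cA(k):H^1(X_{-L})\to H^1(X_{-L})^*$ by
\[
(\cA(k)u,v)=(\nabla u,\nabla v)-k^2(u,v)-i(K\gamma_Lu,\gamma_Lv).
\]
Since $\cA(i)$ is coercive and $\cA(k)-\cA(i)$ is compact, $\cA(k)^{-1}$ is meromorphic on $\mathcal Z$. By \emph{poles} we mean its poles. Suppose that $k$ is real, $k^2$ is not a threshold, and $\cA(k)u=0$. Taking imaginary parts shows that $\gamma_Lu$ has no open components, so $u$ extends to an $L^2$ solution on $X$. Hence real poles occur only at embedded eigenvalues and thresholds.

Put $G(k)=\gamma_L\cA(k)^{-1}\gamma_L^*=G(k)^t$. Separation of variables in $x>-L$ gives
\begin{equation}\label{eq:G}
G(k)=\gamma_L(-\Delta_X-k^2)^{-1}\gamma_L^*,\qquad\Im k>0.
\end{equation}
Define bounded operators on $L^2(Y)$, equal to their transposes, by
\begin{equation}\label{eq:SL}
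S^L=-I-2iPGP,\qquad S_f=e^{iLK}S^Le^{iLK},
\end{equation}
and put $m(k)=\|S^L(k)\|$, with $m=\infty$ at poles. Let $f$ be a finite combination of the $\varphi_\lambda$. Away from thresholds, the function $-2i\cA^{-1}\gamma_L^*Pe^{iLK}f$ has the same Cauchy data at $x=-L$ as
\begin{equation}\label{eq:Phi}
\Phi_f=P^{-1}\big(e^{-ixK}f+e^{ixK}S_ff\big),\qquad x\geq-L.
\end{equation}
Together they form the unique solution of $(\Delta_X+k^2)\Phi_f=0$ with incoming part $P^{-1}e^{-ixK}f$. Thus $S_f$ is the full scattering matrix of \cite[\S2]{CZ}. For $k>0$ we have
\begin{equation}\label{eq:Gamma}
S=\Pi_0S_f\Pi_0,\qquad\Gamma=-iP(I-S_f)\Pi_0,
\end{equation}
where from now on $\Pi_0$ stands for $\Pi_{k^2}$, the projection onto the open channels.

If $0<k\leq k_0$, then $|e^{iLk_\lambda}|\leq\min(1,e^{L(k_0-\sigma_\lambda)})$. So if also $m(k)\leq m_0$,
\begin{equation}\label{eq:bounds}
\|J^{-1}K\|+\|J\Pi_0\|+\|JS_f\|\leq C,\qquad\|QS_f\|\leq Ce^{-L\sqrt\Lambda},
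\end{equation}
with $C=C(L,k_0,m_0)$. These bounds also hold uniformly on any compact subset of $\mathcal Z$ without poles, if $\Pi_0$ is taken to be $\Pi_{\Lambda_0}$ with $\Lambda_0$ fixed.

\section{The formula}

The $R$-matrix is the Neumann-to-Dirichlet map of $X_0$,
\[
R(z)=\gamma(\Hin-z)^{-1}\gamma^*=\sum_n\frac{\psi_n\otimes\psi_n}{\tau_n^2-z}\;:\;H^{-1/2}(Y)\to H^{1/2}(Y).
\]
Inserting \eqref{eq:Phi} in $\gamma\Phi_f=R(k^2)\gamma\partial_x\Phi_f$ gives
\begin{equation}\label{eq:cayley}
(I-iPR(k^2)P)(I-S_f)=2I,
\end{equation}
which is a form of \cite[Proposition 3.5]{CZ}. The next lemma says that band-limited spectral sums do not depend on the interior of $X_0$.

\begin{lemma}\label{l:wave}
Let $g$ be even and continuous, with $|g(\tau)|\leq C(1+\tau^2)^{-1}$ and $\supp\hat g\subset[-2L,2L]$. Then
\[
\sum_ng(\tau_n)\,\psi_n\otimes\psi_n=\frac2\pi\int_0^\infty g\big(\sqrt{\xi^2-\Delta_Y}\big)\,d\xi.
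\]
\end{lemma}

\begin{proof}
The two sides are $\gamma g(\sqrt H)\gamma^*$ for $H=\Hin$ and for the Neumann Laplacian $H$ on $(-\infty,0]\times Y$. Let $u_\lambda=\delta^{-1}{\bf 1}_{[-\delta,0]}(x)\varphi_\lambda$. By finite propagation speed, $\cos(\frac t2\sqrt H)u_\lambda$ is supported in the collar and is the same for both operators when $|t|\leq2(L-\delta)$. Since $\cos2a=2\cos^2a-1$, the numbers $(\cos(t\sqrt H)u_\lambda,u_{\lambda'})$ agree for these $t$. By Fourier inversion so do the numbers $(g(\theta\sqrt H)u_\lambda,u_{\lambda'})$, for $0<\theta\leq1-\delta/L$.

As $\delta\to0$, we have $u_\lambda\to\gamma^*\varphi_\lambda$ in $(H^1)^*$, and $g(\theta\sqrt H):(H^1)^*\to H^1$ is bounded. This proves the identity for $g(\theta\,\cdot)$ with $\theta<1$. Dominated convergence allows $\theta\to1$.
\end{proof}

For $T=T^t:H^{-1/2}(Y)\to H^{1/2}(Y)$ define, on the range of $\Pi$,
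\begin{equation}\label{eq:ST}
S_T=I-2\big(I-i\Pi P(R(k^2)-T)P\Pi\big)^{-1}.
\end{equation}
We use this with $T=0$ and with the two tails
\[
T_N=\sum_{\tau_n>M}\frac{\psi_n\otimes\psi_n}{\tau_n^2-k^2},\qquad
\wt T_N=\frac1{F(k^2)}\sum_{\tau_n>M}F(\tau_n^2)\frac{\psi_n\otimes\psi_n}{\tau_n^2-k^2}.
\]

\begin{prop}\label{p:formula}
We have $\wt S_{f,N,\Lambda}=S_{\wt T_N}$ and $S_{N,\Lambda}=\Pi_0S_{T_N}\Pi_0$. For $0<k^2\leq\min(\nu,\Lambda)$ the matrices $\wt S_{N,\Lambda}(k)$, $S_{N,\Lambda}(k)$ and $S(k)$ are unitary.
\end{prop}

\begin{proof}
The function $F$ is entire. It is positive and decreasing on $(-\infty,\nu]$. For $\tau^2=\nu+\xi^2$ it equals $\cos2L\xi+\sqrt\nu\,\xi^{-1}\sin2L\xi$, so that
\begin{equation}\label{eq:Fbound}
|F(\tau^2)|\leq F(\nu)=1+2L\sqrt\nu,\qquad|F(\tau^2)|\leq\frac\tau{\sqrt{\tau^2-\nu}},\qquad\tau>\sqrt\nu.
\end{equation}
In particular $b_\lambda\geq0$ for $k^2\leq\nu$, and $D$ is then well defined.

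The function $g(\tau)=(1-F(\tau^2)/F(k^2))/(\tau^2-k^2)$ is even, entire of exponential type $2L$, and $\OO(\tau^{-2})$ on $\RR$. By the Paley-Wiener theorem, Lemma \ref{l:wave} applies to it. With $B\varphi_\lambda=b_\lambda\varphi_\lambda$ the result is
\begin{equation}\label{eq:exact}
R(k^2)-\wt T_N=B+\sum_{\tau_n\leq M}w_n\frac{\psi_n\otimes\psi_n}{\tau_n^2-k^2}.
\end{equation}
So the matrix inverted in \eqref{eq:ST} is $D^{-1}-iW^t(\Hin-k^2)^{-1}W$. Its inverse is
\[
D+iDW^t(\Hin-k^2-iWDW^t)^{-1}WD,
\]
and this gives \eqref{eq:MW}. The unweighted case is the same computation with $D=I$.

For $k^2\ll0$ the matrix inverted in \eqref{eq:ST} is positive, because $B\geq0$ and the $w_n$ are exponentially small (or $B=0$ and $w_n=1$). By analyticity it is invertible outside a discrete set.

Now take $k>0$ outside this set, the thresholds and the $\tau_n$. Let $f=\Pi_0f$ and $v=(I-S_T)f$. Then $P^{-1}(v-2f)=i\Pi(R-T)Pv$, and $R-T$ is Hermitian. Hence $\Re(P^{-1}(v-2f),Pv)=0$. The closed channels contribute purely imaginary terms, so $\Re(\Pi_0v-2f,\Pi_0v)=0$. This says that $\|\Pi_0S_Tf\|=\|f\|$. By \eqref{eq:cayley} the argument applies to $S$ as well. At the excluded points the matrices are bounded, and they are defined by their limits from the right.
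\end{proof}

\section{Accuracy of approximations}

\subsection{The tail of the $R$-matrix}
In this subsection constants depend only on $L$, and on $k_0$ where it appears.

\begin{lemma}\label{l:weyl}
For $t>0$,
\begin{equation}\label{eq:trace}
R(-t)\leq\coth(L\sqrt t)\,(t-\Delta_Y)^{-1/2}.
\end{equation}
For $f\in H^{1/2}(Y)$ the measure $\mu_f=\sum_n|\langle f,\psi_n\rangle|^2\delta_{\tau_n}$ satisfies
\begin{equation}\label{eq:weyl}
\Big|\mu_f([0,t])-\frac{2t}\pi\|f\|^2\Big|\leq C(Jf,f),\qquad t\geq0.
\end{equation}
\end{lemma}

\begin{proof}
Minimizing over the collar, one mode at a time, gives
\[
\|\nabla u\|^2+t\|u\|^2\geq\sum_\lambda\beta_\lambda\tanh(L\beta_\lambda)|\langle\gamma u,\varphi_\lambda\rangle|^2,\qquad\beta_\lambda=\sqrt{t+\sigma_\lambda^2}.
\]
This implies \eqref{eq:trace} by duality.

Fix an even Schwartz function $\phi\geq0$ with $\int\phi=1$ and $\supp\hat\phi\subset[-2L,2L]$. Let $\chi={\bf 1}_{[-t,t]}$ and $\omega(\tau)=\sum_\pm(1+|\tau\pm t|)^{-2}$. Then $|\chi-\chi*\phi|\leq C\omega$, and $\omega*\phi$ is comparable to $\omega$, uniformly in $t$. So for large $C'$ the functions $g_\pm=(\chi\pm C'\omega)*\phi$ satisfy $g_-\leq\chi\leq g_+$ and $|g_\pm-\chi|\leq C\omega$. Since $0\leq\sqrt{\xi^2+\sigma^2}-\xi\leq\sigma$,
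\[
\int_0^\infty g_\pm(\sqrt{\xi^2+\sigma^2})\,d\xi=t+\OO(1+\sigma).
\]
Applying Lemma \ref{l:wave} to $g_\pm$ gives \eqref{eq:weyl}.
\end{proof}

If $h\geq0$ is decreasing and integrable on $[M,\infty)$, then \eqref{eq:weyl} and integration by parts give
\begin{equation}\label{eq:parts}
\int_{(M,\infty)}h\,d\mu_f=\frac2\pi\|f\|^2\int_M^\infty h(\tau)\,d\tau+\OO(h(M))(Jf,f).
\end{equation}

\begin{lemma}\label{l:tail}
The operator $T^\sharp=\sum_{\tau_n>M}|F(\tau_n^2)|\tau_n^{-2}\psi_n\otimes\psi_n$ satisfies
\begin{equation}\label{eq:Tsharp}
T^\sharp\leq\frac1{\sqrt\nu}+\frac{CJ}{\sqrt{N\log N}},\qquad T^\sharp\leq CMJ^{-1}.
\end{equation}
If $|k|<M$ and $F(k^2)\neq0$, then
\begin{equation}\label{eq:CS}
|\langle\wt T_Nf,g\rangle|\leq\frac N{(N-|k|^2)\,|F(k^2)|}\,(T^\sharp f,f)^{1/2}(T^\sharp g,g)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
For the first bound use \eqref{eq:Fbound}, and \eqref{eq:parts} with $h=\tau^{-1}(\tau^2-\nu)^{-1/2}$. Here $\int_{\sqrt\nu}^\infty h=\pi/(2\sqrt\nu)$ and $h(M)=(N\log N)^{-1/2}$. The second bound follows from $T^\sharp\leq2F(\nu)R(-1)$ and \eqref{eq:trace}. The last one is the Cauchy-Schwarz inequality.
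\end{proof}

\begin{lemma}\label{l:plain}
For complex $|k|\leq k_0$ and $N\geq C$ we have $\|PT_NP\|\leq3/2$ and
\[
\Big\|J^{-1/2}\Big(T_N-\frac2{\pi M}\Big)J^{-1/2}\Big\|\leq\frac CN,\qquad\|J^{1/2}T_NJ^{-1/2}\|\leq\frac CM.
\]
\end{lemma}

\begin{proof}
For large $N$ we have $|k_\lambda|\leq(M+\sigma_\lambda^2)^{1/2}$. So \eqref{eq:trace} with $t=M$ gives
\[
\|PT_NP\|\leq\frac{N+M}{N-k_0^2}\coth(L\sqrt M)\leq\frac32.
\]
For $\tau>M$ we have $|(\tau^2-k^2)^{-1}-\tau^{-2}|\leq CN^{-1}(1+\tau^2)^{-1}$. By \eqref{eq:trace}, replacing $k$ by $0$ thus changes $J^{1/2}T_NJ^{1/2}$ by $\OO(N^{-1})$. We may therefore take $k=0$. The second estimate is then \eqref{eq:parts} with $h=\tau^{-2}$.

For the third, let $h=\tau^{-2}{\bf 1}_{|\tau|>M}$ and $r=h-h*\phi$, with $\phi$ as in the proof of Lemma \ref{l:weyl}. Split $r(\tau)=\int(h(\tau)-h(\tau-s))\phi(s)\,ds$ at $|s|=|\tau-M|/2$. For $\tau\geq0$ this gives
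\[
|r(\tau)|\leq\frac C{M^2(1+|\tau-M|)^2}+\frac C{(M+\tau)^3}\leq\frac{C'}{M^2+\tau^2}.
\]
So $|h*\phi|\leq C(M^2+\tau^2)^{-1}$. By Lemma \ref{l:wave}, the contribution of $h*\phi$ to $T_N$ commutes with $J$ and has norm $\OO(M^{-1})$. The contribution of $r$ to $J^{1/2}T_NJ^{-1/2}$ is bounded by
\[
\big\|J^{1/2}\gamma|r|^{1/2}(\sqrt{\Hin})\big\|\;\big\||r|^{1/2}(\sqrt{\Hin})\gamma^*J^{-1/2}\big\|.
\]
The first factor is $\OO(1)$ by \eqref{eq:trace}. The second is $\OO(M^{-1})$, since \eqref{eq:weyl} gives $\mu_f([t,t+1])\leq C(Jf,f)$.
\end{proof}

\subsection{From the $R$-matrix to the scattering matrix}
The two cutoffs together act as an additional reflection $U$ at $x=0$.

\begin{lemma}\label{l:alg}
Suppose that $k$ is not a pole and that $\cT=\Pi PTP\Pi$ has norm less than $2$. Put $U=i\cT(2+i\cT)^{-1}+Q$. If $I-S_fU$ is invertible, then $S_T=\Pi\hat S\Pi$, where
\begin{equation}\label{eq:alg}
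\hat S=S_f+(I-S_f)U(I-S_fU)^{-1}(I-S_f).
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume that $k^2$ is not one of the $\tau_n^2$. We have
\[
I-\hat S=(I-S_f)(I-US_f)^{-1}(I-U)=(I-U)(I-S_fU)^{-1}(I-S_f).
\]
Since $I-U=2\Pi(2+i\cT)^{-1}$, it follows that $I-\hat S=\Pi(I-\hat S)\Pi$ and $i\cT(I-U)=2\Pi U$. Apply $I-iPRP$ to the first expression, using \eqref{eq:cayley}, and apply $i\cT$ to the second. The sum gives
\[
\Pi(I-iPRP+i\cT)(I-\hat S)=2\Pi(I-US_f)^{-1}\big(I-U+U(I-S_f)\big)=2\Pi,
\]
which is \eqref{eq:ST}.
\end{proof}

\begin{prop}\label{p:est}
Assume \eqref{eq:bounds}, with $Q\Pi_0=0$, and define $\Gamma$ by \eqref{eq:Gamma}. Suppose that $\|PTP\|\leq3/2$, and let $\delta=\|J^{1/2}TJ^{-1/2}\|$. If $\delta$ is small and $\Lambda$ is large, then
\[
\Pi_0(S_T-S_f)\Pi_0=-\frac i2\,\Gamma^t\Pi T\Pi\Gamma+\OO\big(\delta^2+e^{-2L\sqrt\Lambda}\big).
\]
All constants depend only on $L$ and the constant in \eqref{eq:bounds}.
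\end{prop}

\begin{proof}
Let $\Xi=(I-S_f)\Pi_0$, so that $P\Xi=i\Gamma$. By \eqref{eq:bounds}, $\|\cT J^{-1}\|\leq C\delta$, and hence
\[
\|\cT S_f\|+\|\cT\Xi\|\leq C\delta,\qquad\|QS_f\|+\|Q\Xi\|\leq Ce^{-L\sqrt\Lambda}.
\]
In particular $\|S_fU\|=\|US_f\|\leq1/2$. Lemma \ref{l:alg} gives
\[
\Pi_0(S_T-S_f)\Pi_0=\Xi^tU\Xi+(U\Xi)^t(I-S_fU)^{-1}S_f\,U\Xi.
\]
The last term is $\OO(\delta^2+e^{-2L\sqrt\Lambda})$. In the first we insert
\[
U=\tfrac i2\cT+\tfrac12\cT(2+i\cT)^{-1}\cT+Q.
\]
The three summands give the main term, $\OO(\delta^2)$, and $\OO(e^{-2L\sqrt\Lambda})$.
\end{proof}

\section{Proofs of the upper bounds}

\begin{proof}[Proof of Theorem \ref{t:main}]
For bounded complex $k$,
\[
F(k^2)=e^{2LM}\big(1+\OO(M^{-1}\log N)\big).
\]
By \eqref{eq:CS} and the second bound in \eqref{eq:Tsharp}, $\|J^{1/2}\wt T_NJ^{1/2}\|\leq CMe^{-2LM}$. So Proposition \ref{p:est} applies to $\wt T_N$, with $\delta^2\leq CNe^{-4LM}$. The first bound in \eqref{eq:Tsharp} gives
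\[
\|\Gamma^t\Pi\wt T_N\Pi\Gamma\|\leq\Big(1+\frac{C\log N}M\Big)\Big(\|\Gamma\|^2+\frac{C\|J^{1/2}\Gamma\|^2}{\sqrt{\log N}}\Big)\frac{e^{-2LM}}M.
\]
Since $\|J^{1/2}\Gamma\|\leq C$ by \eqref{eq:bounds}, the theorem follows from Proposition \ref{p:formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Lemma \ref{l:plain} and Proposition \ref{p:est} give
\[
S_{N,\Lambda}-S=-\frac i{\pi M}\Gamma^t\Pi\Gamma+\OO\big(N^{-1}+e^{-2L\sqrt\Lambda}\big).
\]
We may drop $\Pi$, because $\|Q\Gamma\|^2\leq C\|JS_f\|\,\|QS_f\|\leq Ce^{-L\sqrt\Lambda}$ and $M^{-1}e^{-L\sqrt\Lambda}\leq N^{-1}+e^{-2L\sqrt\Lambda}$.

For $f=\Pi_0f$ the solution $\overline{\Phi_f}$ has incoming amplitudes $\overline{Sf}$. Hence $\Gamma=\overline\Gamma S$, that is, $\Gamma^t=S\Gamma^*$. This extends to thresholds by continuity from the right.

Finally, let $\varphi_0$ be constant, and suppose that $k\notin\{\tau_n\}$ and $\Gamma\varphi_0=0$. Then \eqref{eq:cayley} gives $(I-S_f)\varphi_0=2\varphi_0$. So $\Gamma\varphi_0=-2iP\varphi_0\neq0$, a contradiction.
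\end{proof}

We next treat the remaining values of $k$.

\begin{theorem}\label{t:other}
Put $\varepsilon_{N,\Lambda}=N^{-1/2}e^{-2L\sqrt N}+e^{-2L\sqrt\Lambda}$.

{\rm(a)} Fix $\Lambda_0$ and a compact subset of $\mathcal Z$ without poles. On it, for large $N$ and $\Lambda$, we have $\Pi_{\Lambda_0}(\wt S_{f,N,\Lambda}-S_f)\Pi_{\Lambda_0}=\OO(\varepsilon_{N,\Lambda})$.

{\rm(b)} Let $\Lambda_0\geq0$ be any energy, and use $\omega=(k^2-\Lambda_0)^{1/4}$ as the variable near $k=\sqrt{\Lambda_0}$. For small fixed $r>0$ and large $N,\Lambda$,
\[
\Pi_{\Lambda_0}S_f(\omega)\Pi_{\Lambda_0}=\frac1{2\pi i}\oint_{|\omega'|=r}\frac{\Pi_{\Lambda_0}\wt S_{f,N,\Lambda}(\omega')\Pi_{\Lambda_0}}{\omega'-\omega}\,d\omega'+\OO(\varepsilon_{N,\Lambda}),
\]
uniformly for $|\omega|\leq r/2$.
\end{theorem}

\begin{proof}
The proof of Theorem \ref{t:main} used only \eqref{eq:bounds} and a bound on $|k|$. This gives (a).

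All the $\sqrt{k_\lambda}$ are holomorphic in $\omega$ near $0$, so the left side in (b) is meromorphic. It is unitary for small $\omega>0$, and is therefore holomorphic at $0$. Choose $r$ so that there are no poles in $0<|\omega|\leq r$. Then Cauchy's formula and (a), applied on the circle, give (b).
\end{proof}

For Theorem \ref{t:mean} we use the following weak type inequality; see \cite[Lemma 3.1]{AENSS}. If $H$ is self-adjoint and $V$ is Hilbert-Schmidt, then $V(H-E-i0)^{-1}V^*$ exists for almost every $E$, and
\begin{equation}\label{eq:weak}
\big|\{E:\|V(H-E-i0)^{-1}V^*\|>t\}\big|\leq C\|V\|_{\rm HS}^2/t,
\end{equation}
with an absolute constant $C$.

\begin{proof}[Proof of Theorem \ref{t:mean}]
All operators are evaluated at an energy $E\in(0,k^2)$ outside a null set. Then $|K|\leq kJ$ and $N/(N-E)\leq2k^2$. Also
\[
F(E)^{-1}\leq\beta:=e^{-2L\sqrt{\nu-k^2}},\qquad|e^{iLk_\lambda}|^2\leq e_\lambda:=e^{-2L\sqrt{(\sigma_\lambda^2-k^2)_+}}.
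\]
Splitting a vector into its parts with $J\leq M$ and $J>M$, we obtain from \eqref{eq:Tsharp} that $T^\sharp\leq C\min(J/M,M/J)$. Define a positive diagonal operator $Z$, independent of $E$, by
\[
Z^2=C_1k^3\beta\min(J^2/M,M)\,\Pi+Q.
\]
If $C_1$ is large, \eqref{eq:CS} shows that $\Pi P\wt T_NP\Pi=Z\cT'Z$, with $\cT'=\Pi\cT'\Pi$ and $\|\cT'\|\leq1$.

Put $\varepsilon=\sum_\lambda Z_\lambda^2e_\lambda$. Weyl's bound on $Y$ gives $\sum_\lambda(1+\sigma_\lambda)^2e_\lambda\leq Ck^{d+1}$. So it suffices to bound the mean error by $Ck\varepsilon$.

The error never exceeds $2$, so we may assume that $k\varepsilon\leq1/20$. We may also assume that $C_1k^3\beta M\leq1$. Indeed, suppose this fails. If $\nu\leq2k^2$, then $N\leq4k^2$. If $\nu>2k^2$, then $\beta\leq e^{-LM}$, which forces $M\leq C$. In both cases $k^5\beta/M$ is bounded below, and there is nothing to prove.

Thus $\|Z\|\leq1$. In Lemma \ref{l:alg} we have $U=ZU'Z$, where $U'=i\cT'(2+iZ^2\cT')^{-1}+Q$ has norm at most $1$. Since $U(I-S_fU)^{-1}=ZU'(I-ZS_fZU')^{-1}Z$,
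\begin{equation}\label{eq:good}
\|ZS_fZ\|\leq\tfrac12\quad\Longrightarrow\quad\|\wt S_{N,\Lambda}-S\|\leq2\|Z(I-S_f)\Pi_E\|^2.
\end{equation}

Let $Z_1$ be diagonal with entries $(k(1+\sigma_\lambda)e_\lambda)^{1/2}Z_\lambda$, so that $|Ze^{iLK}P|\leq Z_1$. Put $H=-\Delta_X$ and $V=Z_1\gamma_L(H+1)^{-1/2}$. The definition of $\cA(i)$ gives $G(i)\leq(1-\Delta_Y)^{-1/2}$. So by \eqref{eq:G}, $\|V\|_{\rm HS}^2\leq2k\varepsilon$, and
\[
Z_1GZ_1=VV^*+(E+1)\Omega(E),\qquad\Omega(E)=V(H-E-i0)^{-1}V^*.
\]
By \eqref{eq:SL}, $\|ZS_fZ\|\leq5k\varepsilon+4k^2\|\Omega(E)\|$. Hence, by \eqref{eq:weak}, the hypothesis in \eqref{eq:good} fails only on a set of measure at most $Ck^3\varepsilon$. On that set we bound the error by $2$.

Next, $\cA^*-\cA=2i\gamma_L^*K\Pi_E\gamma_L$ implies $\Im G=(GP\Pi_E)(GP\Pi_E)^*$. Using \eqref{eq:SL} again,
\[
\|Z(I-S_f)\Pi_E\|^2\leq8\|Z\Pi_E\|^2+8\|Z_1GP\Pi_E\|^2\leq8\varepsilon+16k^2\tr\Im\Omega(E).
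\]
The spectral theorem and Fatou's lemma give $\int\tr\Im\Omega(E)\,dE\leq\pi\|V\|_{\rm HS}^2$. The integral of the error over $(0,k^2)$ is therefore at most $Ck^3\varepsilon$, as required.
\end{proof}

\section{Examples}

Here we prove Theorem \ref{t:lower} and the two assertions about \cite[Theorem 1]{CZ}. All our surfaces are half cylinders $[-\ell,\infty)\times Y$, with $Y$ a circle and a product metric near $x=-\ell$. They are closed by a \emph{cross-cap}: antipodal points of the circle $x=-\ell$ are identified. The result is smooth and has no boundary, and functions of $x$ alone satisfy the Neumann condition at $-\ell$.

\subsection{Surfaces of revolution}
For a continuous $\rho>0$ on $[0,\ell]$, consider $-\rho^{-1}(\rho u')'$ in $L^2(\rho\,ds)$ with Neumann conditions. Let $0=E_0<E_1<\cdots$ be its eigenvalues, and let $c_j$ be the squares of the values at $0$ of the normalized eigenfunctions. Put
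\[
R_\rho(z)=\sum_j\frac{c_j}{E_j-z},\qquad S_\rho=1-\frac2{1-ikR_\rho(k^2)}.
\]
Call $\rho$ \emph{admissible} if $\ell>L$ and $\rho$ is smooth, equal to $1$ on $[0,L]$, and constant near $\ell$.

For admissible $\rho$, extended by $1$ to $s<0$, take the metric $dx^2+\rho(-x)^2dy^2$, $y\in\RR/2\pi\epsilon\ZZ$. Let $\epsilon$ be so small that $(\epsilon\max\rho)^{-2}>\max(N,\Lambda)$. Then the $(N,\Lambda)$-data are the poles and residues of $R_\rho$ in $[0,N]$. Also $S(k)=S_\rho$ and $\|\Gamma\|^2=k|1-S_\rho|^2\leq4k$. On the nonconstant modes $\cA(k)$ is positive and $\cA(k)\geq\gamma_L^*|K|\gamma_L$. There $S^L=-I+2|P|G|P|$ lies between $-I$ and $I$, so $m(k)=1$.

\begin{lemma}\label{l:GL}
Let $0=E_0<E_1<\cdots$ and $c_j>0$. Suppose that $E_j=(\pi j/\ell)^2$ for large $j$ and that $c_j=2/\ell+\OO(j^{-\infty})$. Then $\sum c_j/(E_j-z)=R_\rho(z)$ for a continuous $\rho>0$ on $[0,\ell]$ with $\rho(0)=1$. If $\ell>L$ and
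\[
f(t)=c_0-\frac1\ell+\sum_{j\geq1}\Big(c_j\cos(t\sqrt{E_j})-\frac2\ell\cos\frac{\pi jt}\ell\Big)
\]
vanishes on $[-2L,2L]$, then $\rho=1$ on $[0,L]$.
\end{lemma}

\begin{proof}
By the Gelfand-Levitan theorem \cite[\S1.5]{FY}, such $E_j$ and $1/c_j$ are the eigenvalues and norming constants of an operator $-\partial_s^2+q$ on $[0,\ell]$, with real $q\in L^2$ and real Robin conditions. Its eigenfunctions are
\[
\cos(s\sqrt{E_j})+\int_0^s\mathcal K(s,t)\cos(t\sqrt{E_j})\,dt.
\]
Here $\mathcal K$ solves
\[
\mathcal K(s,t)+\mathcal F(s,t)+\int_0^s\mathcal K(s,t')\mathcal F(t',t)\,dt'=0,\qquad0\leq t\leq s,
\]
with $\mathcal F(s,t)=\frac12(f(s+t)+f(s-t))$.

Let $u_0>0$ be the eigenfunction with $j=0$, and put $\rho=u_0^2$. Division by $u_0$ is a unitary equivalence with the Neumann operator for $\rho$, and it preserves values at $0$. If $f=0$ on $[-2L,2L]$, then $\mathcal K(s,t)=0$ for $s\leq L$, so $u_0=1$ there.
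\end{proof}

\begin{lemma}\label{l:smooth}
Let $\rho>0$ be continuous on $[0,\ell]$, $\ell>L$, and equal to $1$ on $[0,L]$. There are admissible $\wt\rho$, with $S_{\wt\rho}$ arbitrarily close to $S_\rho$, such that $R_{\wt\rho}$ and $R_\rho$ have the same poles and residues in $[0,N]$.
\end{lemma}

\begin{proof}
Let $E_n\leq N<E_{n+1}$. The quantities $E_j$, $c_j$ and $S_\rho$ depend smoothly on $\rho\in C([0,\ell])$. We claim that the differential of $(c_0,\dots,c_n,E_1,\dots,E_n)$ is surjective on the variations $\delta\rho=\eta\rho$, $\eta\in C_c^\infty((L,\ell))$. Given this, approximate $\rho$ uniformly by an admissible function. The implicit function theorem then restores the $2n+1$ numbers through a factor $e^\eta$, with $\eta$ small in a fixed finite dimensional space.

To prove the claim, let $p(s,z)$ and $v(s,z)$ solve
\[
p'=zv/\rho,\qquad v'=-\rho p,\qquad p(\ell,z)=1,\quad v(\ell,z)=0.
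\]
Then $R_\rho(z)=u(0)$ for $u=-p/(zv(0,z))$, and
\[
\delta R_\rho(z)=-\int\eta\rho\,(u'^2-zu^2)\,ds=\frac1{zv(0,z)^2}\int\eta'pv\,ds.
\]
The denominator has a simple zero at $E_0$ and double zeros at $E_1,\dots,E_n$. Compare principal parts. If the claim fails, there is a nonzero finitely supported distribution $\cD$ in $z$ such that $\cD(pv)$ is constant on $[L,\ell]$. The constant is $0$, because $v(\ell,z)=0$.

Put $h=\cD(p^2)$. Differentiating $\cD(pv)=0$ gives $\cD(zv^2)=\rho^2h$, so $\cD(1)=h(\ell)=0$. Moreover,
\[
h'=2\cD(zpv)/\rho,\qquad(\rho^2h)'=-2\rho\,\cD(zpv)=-\rho^2h'.
\]
Hence $(h\cdot\rho^2h)'=0$. So $h=0$, and $\cD(zpv)=0$. Thus $z\cD$ has the same property as $\cD$. By induction $\cD$ annihilates all polynomials, a contradiction.
\end{proof}

\subsection{The cutoff in the interior}

\begin{proof}[Proof of Theorem \ref{t:lower}(a)]
We construct two spectral densities $1+a_\pm$ which agree on $[-M,M]$ and are compatible with the collar, and then discretize them.

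Take $M_1>M$, $L_1>L$ and $0<q<1$. For $\Im\tau\geq0$ put
\[
\kappa=\sqrt{M_1^2-\tau^2},\qquad\Theta(\tau)=-\frac{iq\tau\,e^{-2L_1\kappa}}{M_1+\kappa},\qquad A_\pm=\frac{\pm2\Theta}{1\mp\Theta},
\]
with the principal root for $\Im\tau>0$. We have $\Re\kappa\geq\Im\tau$ and $|\tau|^2=|M_1^2-\kappa^2|\leq|M_1+\kappa|^2$. So $|\Theta|\leq qe^{-2L_1\Im\tau}$.

Let $a_\pm=\Re A_\pm|_\RR$. These functions are bounded, and they are even because $\Theta(-\bar\tau)=\overline{\Theta(\tau)}$. By the Paley-Wiener theorem, $\hat a_\pm=0$ on $(-2L_1,2L_1)$. Also
\[
1+a_\pm=\frac{1-|\Theta|^2}{|1\mp\Theta|^2}\geq\frac{1-q}{1+q}.
\]
On $[-M_1,M_1]$ the function $\Theta$ is purely imaginary, so $a_+=a_-$ there.

For $\Im z>0$ the residue theorem gives $\pi^{-1}\int a_\pm(\tau)(\tau^2-z^2)^{-1}d\tau=iA_\pm(z)/z$. Take real parts as $z\to k$, and write $\Theta(k)=-i\vartheta_1$. We obtain
\[
\mathcal I(a_\pm):=\frac k\pi\int_\RR\frac{a_\pm(\tau)-a_\pm(k)}{\tau^2-k^2}\,d\tau=\pm\frac{2\vartheta_1}{1+\vartheta_1^2}.
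\]
Here $\vartheta_1\to\vartheta$ as $(M_1,L_1,q)\to(M,L,1)$.

Convolve $a_\pm$ with a smooth even probability density supported in $[-\delta,\delta]$. Then multiply by $\phi(\delta\tau)$, where $\phi$ is an even Schwartz function with $0\leq\phi\leq\phi(0)=1$ and $\hat\phi$ compactly supported. For small $\delta$ this changes $\mathcal I(a_\pm)$ as little as we wish. The new $a_\pm$ are even Schwartz functions with
\[
\inf a_\pm>-1,\qquad a_+=a_-\ \text{ on }[-M,M],\qquad\hat a_\pm=0\ \text{ on }[-2L,2L].
\]

Let $a$ be either of them. Let $\ell\to\infty$ with $\cos k\ell=0$, and put $\xi_j=\pi j/\ell$. Fix an even $\chi\in C_c^\infty(\RR;[0,1])$ equal to $1$ on $[-2L,2L]$. By Poisson summation, $\ell^{-1}\sum_{j\in\ZZ}a(\xi_j)e^{i\xi_jt}$ agrees on $[-2L,2L]$ with
\[
e(t)=\frac{\chi(t)}\pi\sum_{n\neq0}\hat a(t+2n\ell),\qquad\|e\|_{L^2}=\OO(\ell^{-\infty}).
\]
We remove this error using only frequencies above $M$.

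Let $\mathcal P_\ell$ project $L^2(\RR/2\ell\ZZ)$ onto the frequencies $|\xi_j|\leq M$, and let $\mathcal P_\infty$ be its analogue on $\RR$. The kernels of $\chi\mathcal P_\ell\chi$ converge uniformly to that of $\chi\mathcal P_\infty\chi$. The latter operator is compact. Its norm is less than $1$, since no nonzero function is both band-limited and compactly supported. Hence $\|\mathcal P_\ell\chi\|\leq c<1$ for large $\ell$. The function
\[
g=(I-\mathcal P_\ell)\chi(I-\mathcal P_\ell\chi)^{-1}e=\frac1\ell\sum_jg_je^{i\xi_jt}
\]
is real, even and smooth, and equals $e$ on $[-2L,2L]$. Its coefficients vanish for $|\xi_j|\leq M$, and $\sup_j|g_j|\leq C\|e\|_{L^2}$.

For large $\ell$, Lemma \ref{l:GL} now gives $\rho$, equal to $1$ on $[0,L]$, with
\[
R_\rho(z)=\frac1\ell\sum_{j\in\ZZ}\frac{1+a(\xi_j)-g_j}{\xi_j^2-z}.
\]
We have $\sum_j(\xi_j^2-k^2)^{-1}=-\ell k^{-1}\cot k\ell=0$. So $kR_\rho(k^2)$ is, up to $o(1)$, a Riemann sum for $\mathcal I(a)$, and it converges to $\mathcal I(a)$.

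We thus obtain $\rho_\pm$ with the same poles and residues in $[0,N]$, and with $kR_{\rho_\pm}(k^2)$ arbitrarily close to $\pm2\vartheta/(1+\vartheta^2)$. Then $|S_{\rho_+}-S_{\rho_-}|$ is arbitrarily close to
\[
\frac{8\vartheta(1+\vartheta^2)}{1+6\vartheta^2+\vartheta^4}>\frac{8\vartheta}{1+5\vartheta^2}.
\]
Lemma \ref{l:smooth} makes $\rho_\pm$ admissible and completes the proof.
\end{proof}

\subsection{The cutoff on the boundary}
Write $S_{\infty,\Lambda}=\lim_{N\to\infty}S_{N,\Lambda}$, which corresponds to $T=0$. Suppose that the constant $\varphi_0$ is the only open channel and that $QS_f\varphi_0$ is a complex multiple of a real function. Lemma \ref{l:alg} with $U=Q$ gives
\begin{equation}\label{eq:Lam}
\begin{split}
|S_{\infty,\Lambda}-S|&=\big|\langle(I-QS_fQ)^{-1}QS_f\varphi_0,QS_f\varphi_0\rangle\big|\\
&=(1+o(1))\|QS_f\varphi_0\|^2
\end{split}
\end{equation}
as $\Lambda\to\infty$ with $m(k)$ bounded.

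We shall prescribe a real solution $\Phi$ and define the metric from it. With $\Delta_0=\partial_x^2+\partial_y^2$, the equation $(\Delta_X+k^2)\Phi=0$ holds for the metric
\begin{equation}\label{eq:conf}
(1+V/k^2)(dx^2+dy^2),\qquad V=-(\Delta_0+k^2)\Phi/\Phi.
\end{equation}
We take $V=0$ off the support of the numerator.

\begin{proof}[Proof of Theorem \ref{t:lower}(b)]
\emph{The first surface.} Put $\sigma=\sqrt\Lambda+1$, $Y=\RR/(2\pi/\sigma)\ZZ$, $\kappa=\sqrt{\sigma^2-k^2}$ and $t=x+L$. Only $\varphi_0$ is retained by $\Pi$. Fix $\chi,\beta\in C^\infty(\RR;[0,1])$ with $\chi=0$ on $(-\infty,-3]$, $\chi=1$ on $[-2,\infty)$, $\beta=1$ on $[-3,-2]$, and $\supp\beta\subset(-4,-1)$. Let
\begin{gather*}
-\phi''=(k^2+\sigma^{3/2}\beta(\sigma t))\phi,\qquad\phi(0)=1,\quad\phi'(0)=0,\\
\Phi=\phi(t)+c_0\sigma^{-1/2}\chi(\sigma t)e^{-\kappa t}\cos\sigma y.
\end{gather*}
On $I_\sigma=[-4/\sigma,0]$ both $\phi$ and $\Phi$ equal $1+\OO(\sigma^{-1/2})$. Applying $\Delta_0+k^2$ to the second term of $\Phi$ gives $\OO(c_0\sigma^{3/2})$, supported where $\beta(\sigma t)=1$. So for small fixed $c_0>0$ and large $\sigma$, the function $V$ in \eqref{eq:conf} is smooth and supported over $I_\sigma$, and $0\leq V\leq C\sigma^{3/2}$. Let $X^+$ have this metric, with a cross-cap at a zero of $\phi'$ in $t<-4/\sigma$.

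To bound $m(k)$, suppose that $\cA u=\gamma_L^*Pf$. Write $u=u_0(t)\varphi_0+u_\perp$, with $u_\perp$ of mean zero in $y$, and put $\alpha=\sup_{I_\sigma}|u_0|$. Pairing the equation with $u_\perp$ gives, in flat norms,
\[
\tfrac12\sigma^2\|u_\perp\|^2+\|P\gamma_Lu_\perp\|^2\leq\|f\|\,\|P\gamma_Lu_\perp\|+C\sigma\alpha\|u_\perp\|.
\]
Next, $-u_0''=k^2u_0+\langle Vu,\varphi_0\rangle$ and $u_0'(0)=iku_0(0)+\langle Pf,\varphi_0\rangle$. Integrating twice over $I_\sigma$,
\[
\alpha\leq C\big(|u_0(0)|+\|f\|+\sigma^{-1/2}\alpha+\|u_\perp\|\big).
\]
For large $\sigma$ these two inequalities yield
\begin{equation}\label{eq:apriori}
\alpha+\sigma\|u_\perp\|+\|P\gamma_Lu\|\leq C(|u_0(0)|+\|f\|).
\end{equation}
If $f=0$, then $0=\Im(\cA u,u)=-k|u_0(0)|^2$, and so $u=0$. Hence $k$ is not a pole. From the form of $\Phi$ in $t\geq0$ we read off
\[
S^L\varphi_0=\varphi_0+c_0\Big(\frac{2i\kappa}{k\sigma}\Big)^{1/2}\varphi_1,
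\]
where $\varphi_1$ is the normalized $\cos\sigma y$. By symmetry of $S^L$, for general $f$ we have $2\sqrt k\,|u_0(0)|=|\langle f,(I+S^L)\varphi_0\rangle|\leq C\|f\|$. Now \eqref{eq:apriori} gives $m(k)\leq C$, and \eqref{eq:Lam} gives
\begin{equation}\label{eq:gap}
|S^+_{\infty,\Lambda}-S^+|\geq2ce^{-2L\sqrt\Lambda},\qquad c=c(L,k)>0.
\end{equation}

\emph{The second surface.} Let $r(z)=\langle R(z)\varphi_0,\varphi_0\rangle$ for $X^+$. The data of $X^+$ are the poles and residues of $r$ in $[0,N]$, and $S^+_{\infty,\Lambda}=1-2(1-ikr(k^2))^{-1}$. By \eqref{eq:gap} and Lemma \ref{l:smooth}, it suffices to find a continuous $\rho>0$, equal to $1$ on $[0,L]$, such that $R_\rho-r$ is holomorphic and arbitrarily small near $[0,N]$.

Consider the functions $u\in H^1(X_0^+)$ whose zero mode $\langle u(x,\cdot),\varphi_0\rangle$ is a constant $u_*$ on the collar. Give them the squared norm $\|u\|_{L^2}^2-L|u_*|^2$. On the completion, the Dirichlet form defines a nonnegative operator with compact resolvent, whose kernel consists of the constants. The functional $u\mapsto u_*$ is bounded in the form norm, but not in the Hilbert norm. The corresponding matrix element of the resolvent is therefore an infinite sum
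\[
r_1(z)=\sum_{j\geq0}\frac{d_j}{\mu_j-z},\qquad0=\mu_0<\mu_1<\cdots,\quad d_j>0,\quad\sum_j\frac{d_j}{1+\mu_j}<\infty.
\]
It is the value at $x=-L$ of the zero mode of a solution of $(\Delta+z)u=0$. That zero mode has derivative $1$ at $-L$, and the other modes satisfy the Neumann condition at $x=0$. Continuing the zero mode across the collar gives
\begin{equation}\label{eq:transfer}
r=\frac{\mathsf c\,r_1+\mathsf s/z}{\mathsf c-\mathsf s\,r_1},\qquad\mathsf c=\cos L\sqrt z,\quad\mathsf s=\sqrt z\sin L\sqrt z.
\end{equation}

Let $\mathsf q=\mathsf c-\mathsf sr_1$. Replacing $r_1$ by $r_1+e$ changes \eqref{eq:transfer} by $e\mathsf q^{-2}(1-\mathsf se/\mathsf q)^{-1}$. Let $p$ be the number of zeros of $\mathsf q^2$ in $|z|\leq2N$, with multiplicity. The change is holomorphic and small on that disc if $e$ is holomorphic and small on $|z|\leq3N$ and vanishes at these $p$ zeros. Fix a set $\mathcal J$ of $p$ indices with $\mu_j>3N$, and take
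\[
e(z)=\sum_{j>j_0}\Big(\frac{2/h}{(\pi j/h)^2-z}-\frac{d_j}{\mu_j-z}\Big)+\sum_{j\in\mathcal J}\frac{t_j}{\mu_j-z},\qquad h=\mu_{j_0}^{-1/2}.
\]
The first sum tends to $0$ uniformly on $|z|\leq3N$ as $j_0\to\infty$. The second sum has at most $p-1$ zeros unless all $t_j$ vanish. So the $p$ vanishing conditions determine the $t_j$ uniquely. They are real, by conjugation symmetry, and they tend to $0$.

For large $j_0$, Lemma \ref{l:GL} gives $\rho_1$ on $[0,h]$ with $\rho_1(0)=1$ and $R_{\rho_1}=r_1+e$. Put $\rho=1$ on $[0,L]$ and $\rho(s)=\rho_1(s-L)$ on $[L,L+h]$. Then $R_\rho$ is \eqref{eq:transfer} with $r_1+e$ in place of $r_1$, as required.
\end{proof}

\subsection{Two fixed surfaces}\label{ex:fixed}
In both examples $Y=\RR/2\pi\ZZ$, the cross-cap is at $x=-L-2$, and the metric is \eqref{eq:conf}. The function $V$ is $\OO(\epsilon)$ and is supported in $-L-1\leq x\leq-L$, where $\epsilon>0$ is small and fixed.

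\emph{The rate in $\Lambda$.} Let $k=1/2$ and $\kappa_j=\sqrt{j^2-k^2}$. Take $\Phi=\cos k(x+L+2)+\epsilon v$, where $v$ is real and smooth, vanishes for $x\leq-L-1$, and satisfies
\[
v=\sum_{j\geq1}e^{-\sqrt j}e^{-\kappa_j(x+L)}\cos jy,\qquad x\geq-L.
\]
The point $k$ is not a pole for $\epsilon=0$, hence not for small $\epsilon$. By \eqref{eq:Lam}, with some $c>0$,
\[
|S_{\infty,\Lambda}-S|=(c+o(1))\sum_{j^2>\Lambda}\kappa_je^{-2\sqrt j-2L\kappa_j}=e^{-(2L+o(1))\sqrt\Lambda}.
\]
Letting $N\to\infty$ first, we see that no bound $\OO(N^{-1/2}+e^{-\Lambda/C})$ holds on this surface.

\emph{A resonant threshold.} Let $k=2$ and $\Phi=\cos2y+\epsilon\chi(x)e^{-\sqrt{32}\,x}\cos6y$, where $\chi$ is smooth, $\chi=0$ for $x\leq-L-1$, and $\chi=1$ for $x\geq-L$. Since $\cos6y=(2\cos4y-1)\cos2y$, the function $V$ is smooth. It is invariant under $y\mapsto-y$ and $y\mapsto y+\pi/2$. We may therefore restrict all operators to the modes $\cos(4j+2)y$, $j\geq0$. Among these, $\varphi=\pi^{-1/2}\cos2y$ is at threshold and the others are closed.

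We use $\cA$ and \eqref{eq:SL} with $0$ in place of $L$. For $\epsilon=0$ the form $\cA(2)$ is nonnegative with a one dimensional kernel. For small $\epsilon$ it thus has at most one nonpositive eigenvalue. Since $\cA(2)\Phi=0$, it is nonnegative with kernel $\mathbb C\Phi$. With $\zeta=\sqrt{k^2-4}$,
\[
\cA(k)=\cA(2)-i\zeta\,\gamma^*\varphi\otimes\gamma^*\varphi+\OO(\zeta^2).
\]
Taking the Schur complement on $\mathbb C\Phi$ gives
\[
\cA(k)^{-1}=i\zeta^{-1}\langle\gamma\Phi,\varphi\rangle^{-2}\,\Phi\otimes\Phi+\OO(1).
\]
Hence $\langle S(k)\varphi,\varphi\rangle\to1$ as $k\downarrow2$.

On the other hand, $\partial_x\Phi$ does not vanish identically on $Y$. So $\Phi$ is not in the span of the $\Psi_n$ with $\tau_n^2\leq N$, and $\cA(2)$ is positive definite on that span. It follows that for $N>4$ and $\Lambda\geq\Lambda(N)$ the unweighted operator $\Hin-iWW^t-k^2$ is invertible at $k=2$. Since $W\varphi\to0$, we get $\langle S_{N,\Lambda}(k)\varphi,\varphi\rangle\to-1$. Thus
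\[
\lim_{k\downarrow2}\|S_{N,\Lambda}(k)-S(k)\|=2,\qquad N>4,\quad\Lambda\geq\Lambda(N),
\]
and the convergence of $S_{N,\Lambda}$ to $S$ is not uniform near $k=2$.

\end{document}
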